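\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,fullpage}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\sT}{{\sf T}}
\newcommand{\ob}{{\sf b}}
\newcommand{\od}{{\sf d}}
\newcommand{\normal}{{\sf N}}
\newcommand{\Tau}{\mathrm T}
\newcommand{\Kap}{\mathrm K}
\newcommand{\op}{{\rm op}}
\newcommand{\ii}{{\rm i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\approxP}{\stackrel{\rm P}{\simeq}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
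\def\<{\langle}
\def\>{\rangle}

\title{State Evolution for Approximate Message Passing\\ with Non-Gaussian Rows and Dependent Entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
State evolution describes Approximate Message Passing (AMP) exactly, in high dimension, when the data matrix $A\in\R^{m\times n}$ is Gaussian and the nonlinearities are Lipschitz. Its known extensions to other data distributions require independent entries or a specific structured model, and they restrict the nonlinearities.

We prove a state evolution for Lipschitz non-separable nonlinearities and matrices with independent rows, whose entries may be strongly dependent. Apart from boundedness and integrability conditions, the only assumption on a row is that its quadratic forms concentrate, and this assumption is necessary. Log-concave designs, Lipschitz generative models and rank-one sensing are special cases. The recursion is in general not Gaussian: it depends on the data distribution through finitely many deterministic directions, which it computes. In compressed sensing this dependence disappears from the estimates, so the Gaussian prediction is exact for every Lipschitz denoiser and every signal of bounded energy. For a non-Gaussian Wigner matrix, we show that the Gaussian state evolution holds if and only if the expected messages have no coordinate of order $\sqrt n$. The proofs replace Gaussian conditioning by the posterior law of one row, given noisy observations of the matrix-vector products.
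\end{abstract}

\section{Introduction}

Approximate Message Passing (AMP) serves both as an algorithm for high-dimensional estimation \cite{DMM09} and as a tool for analyzing other first-order methods \cite{CMW20}. Given a matrix $A\in\R^{m\times n}$, it computes vectors $v^t\in\R^m$ and $u^t\in\R^n$, for $t=0,1,\dots$, by
\begin{align}
v^t&=Ae^t-\sum_{s<t}\ob_{t,s}\,g^s, & e^t&=e_t(u^0,\dots,u^{t-1}),\label{eq:amp1}\\
u^t&=A^\sT g^t-\sum_{s\le t}\od_{t,s}\,e^s, & g^t&=g_t(v^0,\dots,v^t).\label{eq:amp2}
\end{align}
The functions $e_t,g_t$ are dictated by the application, and $\ob_{t,s},\od_{t,s}$ are the Onsager coefficients. \emph{State evolution} asserts that, as $m,n\to\infty$ proportionally, the iterates behave like Gaussian vectors whose covariances obey a deterministic recursion.

Berthier, Montanari and Nguyen \cite{BMN20} proved state evolution for Lipschitz functions that need not act coordinate by coordinate. This allows general denoisers, but their matrix has i.i.d.\ Gaussian entries. In applications, a row of $A$ is a data point or a feature vector, and its coordinates are neither Gaussian nor independent. For non-separable functions, we know of two extensions in this direction:
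\begin{itemize}
\item Lovig, Wang and Fan \cite{LWF25} treat independent entries, for functions that can be approximated by polynomials obeying a family of tensor network bounds. They also show by an example that the Lipschitz property alone does not give universality.
\item Nguyen, Lu and Sen \cite{NLS26} treat one model with dependent entries, rank-one quadratic sensing, for linear observations and smooth spectral denoisers.
\end{itemize}

This paper determines the behavior of AMP for general independent rows and general Lipschitz functions, whether or not the Gaussian prediction is correct. Our main assumption is that a row $x/\sqrt m$ satisfies $\<x,Bx\>=\Tr B+o(n)$ for each bounded matrix $B$. This is the condition of Bai and Zhou \cite{BZ08} for the Marchenko--Pastur law. Informally, Theorem~\ref{thm:main} says that, in law,
\begin{equation}\label{eq:informal}
v^t\approx A\mu^t+\text{Gaussian},\qquad u^t\approx\xi^t+\text{Gaussian},
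\end{equation}
where $\mu^t$ and $\xi^t$ are deterministic vectors given by an explicit recursion. The vector $\mu^t$ is the mean of $e^t$. Thus $A$ acts with its true law on the mean of a message, and like a Gaussian matrix on its fluctuations. We do not assume that any projection of $x$ is close to Gaussian. To our knowledge, the result is new even for separable functions.

The conditioning technique of \cite{Bol14,BM11,BMN20} is not available here, because the law of $A$ given the past iterates is intractable. Indeed, a single exact product $Ae$ can determine a discrete matrix completely. We proceed in three steps.
\begin{enumerate}
\item We add a small Gaussian noise to every product. Given the noisy products and all the other rows, the law of one row is then an explicit tilt of its prior. We evaluate this tilt by a central limit theorem whose randomness comes from the iterates and not from the row.
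\item For a product with $A$, this gives the law of each new coordinate given the others, and we couple the coordinates one at a time.
\item For a product with $A^\sT$, it gives the posterior mean of $A$, and hence the score function of the new iterate. The score is nearly linear, so the iterate is nearly Gaussian by the logarithmic Sobolev inequality.
\end{enumerate}
We never expand the nonlinearities, and so we need neither smoothness nor separability.

Two vignettes follow. Section~\ref{sec:related} discusses earlier work. Sections~\ref{sec:main} and~\ref{sec:sym} state the results for rectangular and symmetric matrices, and Sections~\ref{sec:proof}--\ref{sec:proofsym} prove them. Section~\ref{sec:cs} treats compressed sensing. Examples and standard tools are collected in the appendices.

\subsection{Vignette \#1: Compressed sensing with a general denoiser}

To recover $\theta_0\in\R^n$ from $y=A\theta_0+w$ with denoisers $\eta_t:\R^n\to\R^n$, one iterates
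\begin{equation}\label{eq:cs}
r^t=y-A\hat\theta^t+\ob_tr^{t-1},\qquad \hat\theta^{t+1}=\eta_t(\hat\theta^t+A^\sT r^t),
\end{equation}
from $\hat\theta^0=0$ and $r^{-1}=0$. For Gaussian $A$, the input of the denoiser behaves like $\theta_0+\tau_tZ$, with $Z$ standard Gaussian and $\tau_t$ given by a scalar recursion \cite{BMN20}.

Theorem~\ref{thm:cs} gives the same conclusion, with the same $\tau_t$, for all centered isotropic rows in our class. The rows may have independent entries, be uniform on an isotropic convex body, or be rank-one matrices $(zz^\sT-I)/\sqrt2$. The signal need not be incoherent, and the denoiser need only be Lipschitz. The residuals $r^t$ can be non-Gaussian, as in the example of \cite{LWF25}, but this never affects the estimates.

\subsection{Vignette \#2: Gradient descent with arbitrary labels}

Let $(x_i,y_i)$ be i.i.d.\ samples, with $x_i$ in our class and $y_i^2$ uniformly integrable. Consider proximal gradient descent on a possibly non-convex empirical risk,
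\[
\theta^{t+1}=\eta\big(\theta^t-\gamma A^\sT\ell'(A\theta^t;y)\big),
\]
where $\eta$ and $\ell'$ are Lipschitz and $\ell'$ acts coordinatewise. Exact analyses of this iteration usually assume Gaussian or independent covariates, with labels that depend on a few linear projections.

Our assumptions are preserved if $y_i$ is appended to $x_i$ as one more coordinate, and the label vector is then the result of one matrix-vector product. Theorem~\ref{thm:fo} therefore describes the trajectory \emph{whatever the dependence of $y_i$ on $x_i$}. After the memory terms are subtracted, a label and its fitted value behave like $(y,\<x,\mu^t\>/\sqrt m+Y)$, with $Y$ Gaussian and independent of $(x,y)$.

\section{Further related work}\label{sec:related}

State evolution for Gaussian matrices goes back to \cite{Bol14,BM11}. The non-separable theory of \cite{BMN20} was extended in \cite{GB23} and made non-asymptotic by Reeves \cite{Ree25}. For separable functions and independent entries, universality was proved in \cite{BLM15,CL21,Han25,DK26}. Another line of work treats separable functions with semi-random or deterministic matrices \cite{DLS23,WZF24,GJKP26}. Those matrices do not have independent rows, and our results do not cover them. The theorem of \cite{NLS26}, which addresses a conjecture from \cite{MTM24}, has a rate of convergence. Ours has none, and concerns a fixed number of iterations.

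For the minimum of an empirical risk, universality with dependent coordinates is known when the relevant projections of a row are asymptotically Gaussian \cite{HL23,MS22}. When they are not, Wen, Hu, Lu, Fan and Misiakiewicz \cite{WHL25} correct the Gaussian model for random features by keeping a low-dimensional non-Gaussian part. Yaakoubi, Louart, Tiomoko and Liao \cite{YLTL26} describe the score of a convex estimator as the projection on its mean plus an independent Gaussian, assuming an extension of Gordon's theorem and Gaussian fluctuations of the estimator. The first half of \eqref{eq:informal} is a dynamical counterpart of their formula.

Several ingredients of the proof are borrowed. The passage between first-order methods and AMP is from \cite{CMW20}. The operator of Section~\ref{sec:operator} is a Hilbert space form of the usual splitting of a product into a Gaussian part and a memory part, as in \cite{Yan20}. Lemma~\ref{lem:clt} uses the Stein kernel of a function of Gaussian variables \cite{Cha09,NP09}, and the coordinatewise coupling is Marton's \cite{Mar96}. Proposition~\ref{prop:nec} is analogous to Yaskov's converse to the Marchenko--Pastur theorem \cite{Yas16}.

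\section{Main results}\label{sec:main}

\subsection{Definitions}

All objects depend on $n$, and $m/n\to\delta\in(0,\infty)$. Iteration indices range over $\{0,\dots,t_*\}$, with $t_*$ fixed. We write $\|\cdot\|$ for the Euclidean norm (the Frobenius norm for matrices), and $X_n\approxP Y_n$ if $X_n-Y_n\to0$ in probability. A random vector $x$ is \emph{isotropic} if $\E xx^\sT=I_n$.

Maps are \emph{uniformly Lipschitz} if their Euclidean Lipschitz constants are bounded in $n$. As in \cite{BMN20}, real functions $\phi_n$ are \emph{uniformly pseudo-Lipschitz of order $k$} if, for a constant $L$,
\[
|\phi_n(x)-\phi_n(y)|\le L\Big(1+\big(\|x\|/\sqrt n\big)^{k-1}+\big(\|y\|/\sqrt n\big)^{k-1}\Big)\frac{\|x-y\|}{\sqrt n}.
\]
A deterministic sequence $\nu\in\R^m$ is \emph{spread} if its coordinates are uniformly square integrable, that is,
\[
\lim_{K\to\infty}\limsup_{n\to\infty}m^{-1/2}\dist\big(\nu,[-K,K]^m\big)=0 .
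\]

\subsection{State evolution}

We allow randomized algorithms. The functions $e_t$ may take an additional argument $\omega$, and the $g_t$ an additional argument $\omega'$. These are standard Gaussian vectors of dimension $O(n)$, independent of each other and of $A$, which we call the \emph{side information}. We assume:
\begin{enumerate}[font=\bfseries,label=(B\arabic*)]
\item\label{B1} The rows $a_i=x_i/\sqrt m$ of $A$ are independent, and
\[
\lim_{n\to\infty}\ \max_{i\le m}\ \sup_{\|B\|_\op\le1}\ \frac1n\E\big|\<x_i,Bx_i\>-\Tr B\big|=0 .
\]
\item\label{B2} The variables $\<x_i,\theta\>^2$, over all $n$, $i$ and unit vectors $\theta$, are uniformly integrable. For some constant $C_0$, $\PP(\|A\|_\op\le C_0)\to1$.
\item\label{B3} The functions $e_t,g_t$ are uniformly Lipschitz, and their values at the origin have norm $O(\sqrt n)$.
\end{enumerate}
The rows need not be identically distributed, centered or exactly isotropic, so spiked and mixture models are included. Appendix~\ref{app:ex} checks \ref{B1} and \ref{B2} for the examples in the abstract.

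Let $\bar A$ be a copy of $A$. State evolution defines random vectors $E^t,V^t,G^t,U^t$, in this order, by
\begin{align}
E^t&=e_t(U^0,\dots,U^{t-1};\omega), & \mu^t&=\E E^t, & V^t&=\bar A\mu^t+Y^t,\label{eq:se1}\\
G^t&=g_t(V^0,\dots,V^t;\omega'), & \xi^t&=\E[\bar A^\sT G^t]-\sum_{s\le t}\od_{t,s}\mu^s, & U^t&=\xi^t+Z^t.\label{eq:se2}
\end{align}
Here $(Y^t)_t\sim\normal(0,\Sigma\otimes I_m)$, $(Z^t)_t\sim\normal(0,\Tau\otimes I_n)$, $\bar A$, $\omega$ and $\omega'$ are independent, and
\begin{equation}\label{eq:cov}
\Sigma_{t,s}=\frac1m\E\<E^t-\mu^t,E^s-\mu^s\>,\qquad \Tau_{t,s}=\frac1m\E\<G^t,G^s\>.
\end{equation}
The Onsager coefficients are any numbers, bounded in $n$, that solve
\begin{equation}\label{eq:ons}
\sum_{s<t}\ob_{t,s}\Tau_{s,r}=\frac1m\E\<E^t,Z^r\>\quad(r<t),\qquad
\sum_{s\le t}\od_{t,s}\Sigma_{s,r}=\frac1m\E\<G^t,Y^r\>\quad(r\le t).
\end{equation}
For smooth functions, Gaussian integration by parts gives the solution
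\begin{equation}\label{eq:div}
\ob_{t,s}=\frac1m\E[\dv_{u^s}e_t],\qquad \od_{t,s}=\frac1m\E[\dv_{v^s}g_t],
\end{equation}
evaluated along state evolution. For Lipschitz functions, \eqref{eq:div} will mean any limit point, at fixed $n$, of these numbers for mollified functions. Bounded solutions therefore always exist. We do not require $\Sigma$ and $\Tau$ to converge or to be invertible. Our last assumption is:
\begin{enumerate}[font=\bfseries,label=(B\arabic*),start=4]
\item\label{B4} Each vector $\E G^t$ is spread.
\end{enumerate}
This is automatic if $g_t$ is separable and $g_t(0)$ is spread. It cannot be dropped: if $g_0$ is $\sqrt m$ times the first basis vector, then $A^\sT g^0=x_1$. Nothing of this kind is required of $e_t$.

\begin{thm}\label{thm:main}
Assume \ref{B1}--\ref{B4}. Then the iterates \eqref{eq:amp1}, \eqref{eq:amp2} can be coupled with the state evolution \eqref{eq:se1}, \eqref{eq:se2} so that
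\[
\frac1{\sqrt n}\sum_{t\le t_*}\big(\|u^t-U^t\|+\|v^t-V^t\|\big)\approxP0 .
\]
Moreover, for any uniformly pseudo-Lipschitz functions $\phi_n$ of order $2$,
\begin{equation}\label{eq:conv}
\phi_n(v^0,u^0,\dots,v^{t_*},u^{t_*})\approxP\E\,\phi_n(V^0,U^0,\dots,V^{t_*},U^{t_*}).
\end{equation}
\end{thm}

The assumption on quadratic forms cannot be weakened.

\begin{prop}\label{prop:nec}
Let the $x_i$ be i.i.d.\ and isotropic, and assume \ref{B2}. If \eqref{eq:conv} holds with $t_*=1$ for all functions satisfying \ref{B3} and \ref{B4}, then \ref{B1} holds.
\end{prop}

If $\bar A$ has i.i.d.\ $\normal(0,1/m)$ entries and the coefficients are \eqref{eq:div}, then $V^t$ is Gaussian, and $\xi^t=0$ by integration by parts. We call this the \emph{Gaussian state evolution}. It is the recursion of \cite{BMN20}, at finite $n$. To decide whether it applies to other data, it suffices to examine the directions $\mu^t$.

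\begin{coro}\label{coro:gauss}
Let the $x_i$ be i.i.d.\ copies of a centered isotropic vector $x$, and assume \ref{B1}--\ref{B3}. Take $\mu^t,\ob_{t,s},\od_{t,s}$ from the Gaussian state evolution, and assume that it satisfies \ref{B4}. Suppose that for every fixed $\lambda\in\R^{t_*+1}$, with $\mu=m^{-1/2}\sum_t\lambda_t\mu^t$,
\begin{equation}\label{eq:normal}
\big\|\E[x\,e^{\ii\<x,\mu\>}]-\ii\mu\,e^{-\|\mu\|^2/2}\big\|\to0 .
\end{equation}
Then the conclusions of Theorem~\ref{thm:main} hold with the Gaussian state evolution.
\end{coro}

For i.i.d.\ entries, \eqref{eq:normal} holds if $\|\mu^t\|_\infty=o(\sqrt n)$. For rank-one sensing it holds if $\mu^t$, viewed as a matrix, has operator norm $o(\sqrt n)$; see Appendix~\ref{app:ex}. In both cases $g_t$ may be nonlinear.

\begin{remark}
Gaussianity of the projections $\<x,\mu^t\>$ is not enough. Let $x=(z_1,(z_1^2-1)/\sqrt2,z_3,\dots,z_n)$ with $z$ standard Gaussian. Take $e_0=(\sqrt m,0,\dots,0)$ and $g_0=\cos$ coordinatewise. Then $v^0$ is exactly standard Gaussian and \eqref{eq:div} gives $\od_{0,0}=0$. However, the second coordinate of $\xi^0$ equals $-\sqrt{m/(2e)}$.
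\end{remark}

\begin{remark}
By Lemma~\ref{lem:stab}, the Onsager coefficients may be replaced by consistent estimates. A first-order method for rows $C^{1/2}x_i$, with $\|C\|_\op$ bounded, is a first-order method for the rows $x_i$, since $C^{1/2}$ can be absorbed in $e_t$. Anisotropic data are thus covered by Theorem~\ref{thm:fo}.
\end{remark}

\section{Symmetric AMP}\label{sec:sym}

For a symmetric matrix $A\in\R^{n\times n}$ and a deterministic $x^0\in\R^n$, consider
\begin{equation}\label{eq:sym}
x^{t+1}=Am^t-\ob_tm^{t-1},\qquad m^t=f_t(x^t),\qquad m^{-1}=0.
\end{equation}
We keep the assumptions of \cite[Section 4]{BMN20} on the functions:
\begin{enumerate}[font=\bfseries,label=(A\arabic*)]
\item\label{A1} The $f_t:\R^n\to\R^n$ are uniformly Lipschitz. The quantities $\|x^0\|^2/n$, $\|f_0(x^0)\|^2/n$, $\E\<f_0(x^0),f_t(Z)\>/n$ and $\E\<f_s(Z),f_t(Z')\>/n$ have finite limits, for all $s,t\ge1$ and $(Z,Z')\sim\normal(0,S\otimes I_n)$ with $S$ a fixed $2\times2$ covariance matrix.
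\end{enumerate}
Put $Z^0=x^0$, let $(Z^t)_{t\ge1}\sim\normal(0,\Kap\otimes I_n)$, and define recursively
\[
\Kap_{s+1,t+1}=\lim_{n\to\infty}\frac1n\E\<f_s(Z^s),f_t(Z^t)\>,\qquad \ob_t=\frac1n\E[\dv f_t(Z^t)].
\]
Theorem 3 of \cite{BMN20} states that if $A\sim{\rm GOE}(n)$ and $\Kap_{1,1},\dots,\Kap_{t,t}>0$, then
\begin{equation}\label{eq:symse}
\phi_n(x^1,\dots,x^{t+1})\approxP\E\,\phi_n(Z^1,\dots,Z^{t+1})\quad\text{for all uniformly pseudo-Lipschitz }\phi_n.
\end{equation}
We determine exactly when this remains true for a Wigner matrix.
\begin{enumerate}[font=\bfseries,label=(A\arabic*),start=2]
\item\label{A2} The entries $(\sqrt nA_{ij})_{i\le j}$ are independent. Above the diagonal they are copies of a fixed variable $X$ with $\E X=0$, $\E X^2=1$ and $\E X^4<\infty$. On the diagonal they are copies of a fixed variable of finite variance.
\end{enumerate}

\begin{thm}\label{thm:sym}
Assume \ref{A1} and \ref{A2}, with $X$ not Gaussian, and let $\Kap_{1,1},\dots,\Kap_{t,t}>0$. Then \eqref{eq:symse} holds if and only if
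\begin{equation}\label{eq:deloc}
\|\E f_s(Z^s)\|_\infty=o(\sqrt n)\qquad\text{for all }0\le s\le t.
\end{equation}
\end{thm}

So a large coordinate, which is the mechanism behind the example of \cite{LWF25}, is the only obstruction to universality. If state evolution holds for one non-Gaussian entry law, it holds for all of them.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first rewrite state evolution as a trajectory of a bounded linear operator. We then treat a bounded case, using two lemmas that are proved in Section~\ref{sec:lemmas}, and remove the boundedness by truncation.

\subsection{Notations}

Constants $C$ do not depend on $n$ or on the row index $i$. We write $v^{\le t}=(v^0,\dots,v^t)$. For a random vector or matrix $X$, let $\|X\|_L=(\E\|X\|^2/m)^{1/2}$. We write $X\approx X'$ if there are couplings for which $\|X-X'\|_L\to0$. By \ref{B2}, $\E\<x_i,\theta\>^2\le C\|\theta\|^2$. By duality, every scalar random variable $\psi$ satisfies
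\begin{equation}\label{eq:dual}
\|\E[x_i\psi]\|\le C(\E|\psi|^2)^{1/2}.
\end{equation}

\subsection{An operator form of state evolution}\label{sec:operator}

A \emph{first-order method} is a recursion
\begin{equation}\label{eq:fo}
p^t=Ae^t,\quad e^t=e_t(q^{<t};\omega),\qquad q^t=A^\sT g^t,\quad g^t=g_t(p^{\le t};\omega'),
\end{equation}
with functions satisfying \ref{B3}. AMP has this form, for different functions, because $u^{\le t}$ is a uniformly Lipschitz function of $(q^{\le t},\omega)$, and $v^{\le t}$ of $(p^{\le t},\omega')$.

Take two independent standard probability spaces. The first carries $\omega$ and independent standard Gaussian vectors $\zeta_1,\zeta_2,\ldots\in\R^n$. The second carries $\bar A$, $\omega'$ and independent standard Gaussian vectors $\zeta_1',\zeta_2',\ldots\in\R^m$. Let $\cH_n$ and $\cH_m$ be the corresponding spaces of square integrable random vectors in $\R^n$ and $\R^m$. Both have the scalar product $(X,X')=\E\<X,X'\>/m$. Fix orthonormal bases $(E_k)$ of $\cH_n$ and $(G_k)$ of $\cH_m$, and set
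\[
\cW G=\sum_k(G_k,G)\,\zeta_k,\qquad \cW'E=\sum_k(E_k,E-\E E)\,\zeta_k' .
\]
Define $\cA:\cH_n\to\cH_m$ and its adjoint by
\begin{equation}\label{eq:op}
\cA E=\bar A\,\E E+\cW'E+\cW^*E,\qquad \cA^*G=\E[\bar A^\sT G]+\cW G+(\cW')^*G .
\end{equation}
The three terms of $\cA$ have norms at most $C$, $1$ and $\sqrt{n/m}$. The \emph{ideal trajectory} $(E^t,P^t,G^t,Q^t)$ is obtained by running \eqref{eq:fo} with $\cA,\cA^*$ in place of $A,A^\sT$. Put $\mu^t=\E E^t$, $Y^t=\cW'E^t$ and $Z^t=\cW G^t$. Then $Y$ and $Z$ are Gaussian with the covariances \eqref{eq:cov}.

\begin{lem}\label{lem:ideal}
For any solution $(\ob,\od)$ of \eqref{eq:ons},
\begin{equation}\label{eq:ideal}
P^t=\bar A\mu^t+Y^t+\sum_{s<t}\ob_{t,s}G^s,\qquad Q^t=\E[\bar A^\sT G^t]+Z^t+\sum_{s\le t}\od_{t,s}(E^s-\mu^s).
\end{equation}
Further, $E^t$ is a uniformly Lipschitz function of $(Z^{<t},\omega)$, and $G^t$ is a uniformly Lipschitz function of $((\bar A\mu^s+Y^s)_{s\le t},\omega')$.
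\end{lem}

\begin{proof}
We argue by induction. Suppose $E^t$ has the stated form. If $G$ is orthogonal to $G^0,\dots,G^{t-1}$, then $\cW G$ is centered and independent of $(Z^{<t},\omega)$, so $(\cW^*E^t,G)=0$. Hence $\cW^*E^t$ lies in the span of $G^0,\dots,G^{t-1}$. Its scalar product with $G^r$ is $(E^t,Z^r)$, so it equals $\sum_s\ob_{t,s}G^s$ by \eqref{eq:ons}. This proves the formula for $P^t$. Choosing the bounded solution given by mollification, we obtain the claim on $G^t$.

In the same way, $(\cW')^*G^t$ lies in the span of the $E^s-\mu^s$, $s\le t$, and its scalar product with $E^r-\mu^r$ is $(G^t,Y^r)$. This gives the formula for $Q^t$ and the claim on $E^{t+1}$.
\end{proof}

Thus the law of the ideal trajectory does not depend on the bases, and does not change if the two spaces are enlarged. For AMP, subtracting the Onsager terms from \eqref{eq:ideal} gives exactly \eqref{eq:se1} and \eqref{eq:se2}. The coupling in Theorem~\ref{thm:main} is therefore a consequence of the next statement.

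\begin{thm}\label{thm:fo}
Consider a first-order method under \ref{B1}--\ref{B3}, and assume that each $\E G^t$ is spread. Then there is a coupling such that $\|p^t-P^t\|+\|q^t-Q^t\|=o_{\rm P}(\sqrt n)$ for all $t\le t_*$.
\end{thm}

\subsection{The bounded case}\label{sec:bounded}

Here and in Section~\ref{sec:lemmas} we assume, in addition to \ref{B1}--\ref{B3}, that
\begin{equation}\label{eq:bdd}
\|a_i\|\le C_0\ \text{ almost surely},\qquad g_t\ \text{ takes values in }[-K,K]^m .
\end{equation}
By the Hoffmann-J\o rgensen inequality (Appendix~\ref{app:tools}), all moments of $\|A\|_\op$ are then bounded. So are all moments of the norms of the iterates divided by $\sqrt m$. For such quantities, convergence in probability implies convergence in $L^2$.

\begin{prop}\label{prop:bdd}
Under \eqref{eq:bdd}, $(\omega,\omega',p^{\le t_*},q^{\le t_*})\approx(\omega,\omega',P^{\le t_*},Q^{\le t_*})$.
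\end{prop}

Fix $\eps\in(0,1)$. The \emph{noisy method} applies the same functions $e_t,g_t$ to the observations
\begin{equation}\label{eq:noisy}
p^t=Ae^t+\eps w^t,\qquad q^t=A^\sT g^t+\eps h^t,
\end{equation}
where the $w^t,h^t$ are independent standard Gaussian vectors. It is itself a first-order method satisfying \eqref{eq:bdd}, with side information $(\omega,h)$ and $(\omega',w)$. In the rest of this subsection and in Section~\ref{sec:lemmas}, all iterates refer to the noisy method, and constants may depend on $\eps$. Its ideal trajectory uses copies $\bar w^t,H^t$ of the noise, with $P^t=\cA E^t+\eps\bar w^t$ and $Q^t=\cA^*G^t+\eps H^t$.

For the noisy method, a bounded solution of \eqref{eq:ons} is
\begin{equation}\label{eq:bd}
\ob_{t,s}=\frac1{m\eps}\E\<E^t,H^s\>,\qquad \od_{t,s}=\frac1{m\eps}\E\<G^t,\bar w^s\>.
\end{equation}
Indeed, by \eqref{eq:ideal}, $E^t$ is a function of $\omega$ and $(Z^l+\eps H^l)_{l<t}$. The Gaussian vector $Z^r-\eps^{-1}\sum_{s<t}\Tau_{r,s}H^s$ is uncorrelated with these, hence independent of $E^t$. This gives the first equation in \eqref{eq:ons}, and the second is proved in the same way. Formula \eqref{eq:bd} also gives $\ob_{t,s}=0$ for $s\ge t$, and $\od_{t,s}=0$ for $s>t$. We set
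\begin{equation}\label{eq:uv}
v^t=p^t-\sum_s\ob_{t,s}g^s,\qquad u^t=q^t-\E[\bar A^\sT G^t]-\sum_s\od_{t,s}(e^s-\mu^s).
\end{equation}
The ideal counterparts are $V^t=\bar A\mu^t+Y^t+\eps\bar w^t$ and $U^t=Z^t+\eps H^t$; note that $U^t$ is centered here. The change of variables $(\omega,\omega',p,q)\mapsto(\omega,\omega',v,u)$ is triangular, and uniformly Lipschitz in both directions.

The \emph{observed history} through a given step consists of $\omega,\omega'$ and the sequence $p^0,q^0,p^1,\dots$ up to that step. The \emph{complete history} also includes all the noise vectors. We say that a history is \emph{ideal} if it is $\approx$ to the corresponding history of the ideal trajectory.

\begin{lem}\label{lem:fwd}
Let $t\ge-1$. If the complete history through $q^t$ is ideal, then so is the observed history through $p^{t+1}$. (For $t=-1$ the hypothesis is empty.)
\end{lem}

\begin{lem}\label{lem:bwd}
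Let $t\ge0$. If the complete history through $p^t$ is ideal, then so is the observed history through $q^t$.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:bdd}]
We show by induction on $j$ that the claim holds for the side information and the first $j$ products of \emph{every} method satisfying \eqref{eq:bdd}. The case $j=0$ is trivial. Given a method, apply the induction hypothesis to its noisy version. The noise is part of the side information of that version, so its complete history through step $j$ is ideal. By Lemma~\ref{lem:fwd} or~\ref{lem:bwd}, its observed history through step $j+1$ is ideal. By Lemma~\ref{lem:stab}, removing the noise changes both the real and the ideal trajectory by at most $C\eps$ in $\|\cdot\|_L$, with $C$ independent of $\eps$. Let $n\to\infty$ and then $\eps\to0$.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorems~\ref{thm:fo} and~\ref{thm:main}]
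By Lemmas~\ref{lem:ideal} and~\ref{lem:rep}, the ideal trajectory has the following property:
\begin{quote}
$(*)$ For each $\eta>0$, it is within $\eta$ in $\|\cdot\|_L$ of a uniformly Lipschitz function of a standard Gaussian vector.
\end{quote}
Each coordinate of such a function is sub-Gaussian around its mean, uniformly. Let $\Pi_K$ be the projection on $[-K,K]^m$. Since $\E G^t$ is spread, $(*)$ gives
\begin{equation}\label{eq:clip}
\lim_{K\to\infty}\limsup_{n\to\infty}\|G^t-\Pi_KG^t\|_L=0 .
\end{equation}

Let $A^\flat$ have rows $a_i\mathbf 1\{\|a_i\|\le C_0\}$, so that $A^\flat=A$ when $\|A\|_\op\le C_0$. By \ref{B2}, $\max_i\PP(\|a_i\|>C_0)\to0$ and the $\|a_i\|^2$ are uniformly integrable. Hence $A^\flat$ satisfies \ref{B1} and \ref{B2}. Its operator $\cA^\flat$ differs from $\cA$ only in the first term of \eqref{eq:op}, so
\[
\|\cA-\cA^\flat\|_\op^2\le\max_i\sup_{\|\theta\|=1}\E\big[\<x_i,\theta\>^2\mathbf 1\{\|a_i\|>C_0\}\big]\to0 .
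\]

Let $(p_K,q_K)$ and $(P_K,Q_K)$ be the real and ideal trajectories for $A^\flat$ and the functions $e_t$, $\Pi_K\circ g_t$. By Proposition~\ref{prop:bdd} they are $\approx$, jointly with the side information. Call a quantity small if it vanishes in the double limit of \eqref{eq:clip}. By Lemma~\ref{lem:stab}, $\|(P_K,Q_K)-(P,Q)\|_L$ is small.

The function $\|g_t-\Pi_K\circ g_t\|$ is Lipschitz, uniformly in $n$ and $K$. It is small in $\|\cdot\|_L$ at $P$, hence at $P_K$, hence at $p_K$. Lemma~\ref{lem:stab} now shows that $(p,q)-(p_K,q_K)$ is small on the event $\|A\|_\op\le C_0$. Letting $K\to\infty$ slowly proves Theorem~\ref{thm:fo}.

Finally, $(*)$ and the Gaussian Poincar\'e inequality give $\phi_n(V,U)\approxP\E\phi_n(V,U)$ for pseudo-Lipschitz $\phi_n$ of order $2$. Together with the coupling, this proves \eqref{eq:conv}.
\end{proof}

\subsection{Proof of the Lemmas}\label{sec:lemmas}

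Below, $a=x/\sqrt m$ is a copy of the row $a_i$, independent of everything else, and $\E_a$ is expectation over $a$ alone. The transpose of a complex vector involves no conjugation.

\subsubsection{A central limit theorem}

\begin{lem}\label{lem:clt}
Let $\zeta$ be a standard Gaussian vector of any dimension. Let $f=f(\zeta)\in\mathbb C^n$ be centered and $L$-Lipschitz, and put $\sigma^2=\E f^\sT f/m$. Let $\chi=\chi(a)$ satisfy $|\chi|\le1$, and put $D=\chi\,(e^{a^\sT f}-e^{\sigma^2/2})$. For fixed $L$, uniformly in $i,f,\chi$,
\[
\E_\zeta|\E_aD|^2\to0,\qquad \E_\zeta\Big\|\E_a[xD]-e^{\sigma^2/2}\,\E[\chi]\,\frac f{\sqrt m}\Big\|^2\to0 .
\]
\end{lem}

\begin{proof}
Since $\|a\|\le C_0$, Gaussian concentration bounds all exponential moments of $|a^\sT f|$, uniformly in $a$. We first show that
\begin{equation}\label{eq:onecopy}
\E_a\big|\E_\zeta e^{a^\sT f}-e^{\sigma^2/2}\big|^2\to0 .
\end{equation}
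Let $J$ be the Jacobian of $f$, and let $\bar J(\zeta)=\int_0^1\E_{\zeta'}J(\rho\zeta+\sqrt{1-\rho^2}\,\zeta')\,d\rho$, with $\zeta'$ an independent copy of $\zeta$. The Gaussian covariance identity reads $\E[f\Psi]=\E[\bar J\,\nabla\Psi]$ for scalar functions $\Psi(\zeta)$. The $n\times n$ matrix $\tau=\bar JJ^\sT$ satisfies $\|\tau\|_\op\le C$.

Fix $a$, and for $s\in[0,1]$ put $\Phi=e^{sa^\sT f}$ and $\psi(s)=\E_\zeta\Phi$. The identity with $\Psi=\Phi$, and then with $\Psi=f_j\Phi$, gives
\[
\psi'(s)=s\,\E_\zeta[a^\sT\tau a\,\Phi],\qquad \E_\zeta[f^\sT f\,\Phi]=\E_\zeta[\Tr\tau\,\Phi]+s\,\E_\zeta[f^\sT\tau a\,\Phi].
\]
By the Poincar\'e inequality, $\E\|f\|^2\le Cn$ and ${\rm Var}(f^\sT f)\le Cn$. The second equation thus gives $\E_\zeta[\Tr\tau\,\Phi]/m=\sigma^2\psi(s)+O(n^{-1/2})$. Therefore
\[
|\psi'(s)-s\sigma^2\psi(s)|\le C\big(\E_\zeta|a^\sT\tau a-\Tr\tau/m|^2\big)^{1/2}+Cn^{-1/2}.
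\]
The variable $a^\sT\tau a-\Tr\tau/m$ is bounded, and $\tau$ is independent of $a$. So the right side tends to $0$ in $L^2(a)$ by \ref{B1}. Integrating in $s$ proves \eqref{eq:onecopy}.

Let $\vartheta(\zeta)\in\mathbb C^n$ be centered and uniformly Lipschitz. Apply \eqref{eq:onecopy} to $f+z\vartheta$ for $|z|=1$. Cauchy's formula for the derivative at $z=0$ gives
\begin{equation}\label{eq:deriv}
\E_a\Big|\E_\zeta[a^\sT\vartheta\,e^{a^\sT f}]-e^{\sigma^2/2}\,\frac{\E f^\sT\vartheta}m\Big|^2\to0 .
\end{equation}

Fix $\eta>0$. Define $D_\eta$ like $D$, with $e^{a^\sT f}$ replaced by a bounded Lipschitz function of $a^\sT f$, chosen independently of $n$ so that $\E|D-D_\eta|^2\le\eta^2$. Since $\E_a|a^\sT y|^2\le C\|y\|^2/m$, the function $\zeta\mapsto\E_aD_\eta$ is $C_\eta/\sqrt m$-Lipschitz. Its variance therefore tends to $0$. Its mean is at most $\eta+o(1)$ in modulus, by \eqref{eq:onecopy}. This proves the first claim.

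Let $\Delta(\zeta)$ be the vector in the second claim, and $\Delta_\eta$ the same vector with $D_\eta$ in place of $D$. By \eqref{eq:dual}, $\E\|\Delta\|^2\le C$, $\E\|\Delta-\Delta_\eta\|^2\le C\eta^2$, and $\sqrt m\,\Delta_\eta$ is $C_\eta$-Lipschitz. Write the complex conjugate of $\sqrt m\,\Delta_\eta$ as $\vartheta_0+\vartheta$, where $\vartheta_0$ is its mean. Then $\|\vartheta_0\|\le C\sqrt m$, and
\[
\E\big[\overline{\Delta_\eta}^{\,\sT}\Delta\big]=\E_a\Big[\chi\,a^\sT\vartheta_0\big(\E_\zeta e^{a^\sT f}-e^{\sigma^2/2}\big)\Big]
+\E_a\Big[\chi\Big(\E_\zeta[a^\sT\vartheta\,e^{a^\sT f}]-e^{\sigma^2/2}\frac{\E f^\sT\vartheta}m\Big)\Big].
\]
Both terms tend to $0$, by \eqref{eq:onecopy} and \eqref{eq:deriv}. Hence $\limsup\E\|\Delta\|^2\le C\eta$.
\end{proof}

\subsubsection{The posterior law of one row}

Fix $t$. Let $\cF$ be generated by the observed history through $q^t$, and $\cF_i$ by $\cF$ and the rows $(a_j)_{j\ne i}$. Write $\gamma_i=(g_i^s)_{s\le t}$, $v_i=(v_i^s)_{s\le t}$ and $V_i=(V_i^s)_{s\le t}$. Let $h$ and $H$ be the matrices with columns $h^{\le t}$ and $H^{\le t}$. The matrix
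\[
r_i=h+\eps^{-1}a_i\gamma_i^\sT
\]
is $\cF_i$-measurable, since its columns are $\eps^{-1}(q^s-\sum_{j\ne i}g_j^sa_j)$.

For $k\in\{t,t+1\}$, let ${\sf e},{\sf E},M$ be the matrices with columns $e^{\le k},E^{\le k},\mu^{\le k}$. Note that ${\sf e}$ is $\cF$-measurable. Let $\ob=(\ob_{l,s})_{l\le k,\,s\le t}$, and restrict $\Sigma$ to indices at most $k$. Let $\varphi$ and $\tilde\varphi$ be the densities of $\normal(0,\eps^2I)$ and $\normal(0,\Sigma+\eps^2I)$ on $\R^{k+1}$. For $v\in\R^{k+1}$ define
\[
L_i^k(a;v)=\varphi\big(v+\ob\gamma_i-{\sf e}^\sT a\big)\exp\Big(\frac{\<r_i\gamma_i,a\>}\eps-\frac{\|\gamma_i\|^2\|a\|^2}{2\eps^2}\Big),\qquad
\pi_i^k(v)=\E\tilde\varphi(v-M^\sT a).
\]
For $k=-1$ both are equal to $1$. Given $A,\omega,\omega'$, the density of the observations is proportional to
\[
\prod_{s\le t}\exp\Big(-\frac{\|p^s-Ae^s\|^2+\|q^s-A^\sT g^s\|^2}{2\eps^2}\Big),
\]
where $e^s$ and $g^s$ are functions of the observed history. By Bayes' rule,
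\begin{equation}\label{eq:post}
\PP(a_i\in da\mid\cF_i)=\frac{L_i^t(a;v_i)}{\E_aL_i^t(a;v_i)}\,\PP(a_i\in da).
\end{equation}

The function $\pi_i^k$ is the density of $(V_i^s)_{s\le k}$. It is bounded, with bounded derivatives of each order. It is also bounded below on each compact set, because $\E\|M^\sT a\|^2\le C$. All these bounds are uniform in $n$ and $i$.

\begin{lem}\label{lem:cavity}
Assume $({\sf e},h)\approx({\sf E},H)$. Then the following quantities tend to $0$ in $L^1$, uniformly in $i$:
\begin{gather*}
\sup_v\big|\E_aL_i^k(a;v)-\pi_i^k(v)\big|,\\
\sup_v\Big\|\E_a[xL_i^k(a;v)]-\E[x\tilde\varphi(v-M^\sT a)]-\frac1{\sqrt m}\Big(\frac{\pi_i^k(v)}\eps\,r_i\gamma_i-({\sf e}-M)\nabla\pi_i^k(v)\Big)\Big\| .
\end{gather*}
\end{lem}

\begin{proof}
Couple $({\sf e},h)$ with $({\sf E},H)$, independently of $a$. Let $\bar L$ be obtained from $L_i^k$ by replacing ${\sf e}$, $r_i$ and $\|a\|^2$ with ${\sf E}$, $H$ and $n/m$. By independence, $({\sf e}-{\sf E})^\sT a$ and $(r_i-H)^\sT a$ tend to $0$ in $L^2$. By \ref{B1}, so does $\|a\|^2-n/m$. Moreover $L_i^k\le Ce^{C\|h^\sT a\|}$ and $\bar L\le Ce^{C\|H^\sT a\|}$, and these bounds have bounded moments of all orders. Hence $\E\sup_v|L_i^k-\bar L|^2\to0$. By \eqref{eq:dual}, it suffices to prove the lemma with $\bar L,{\sf E},H$ in place of $L_i^k,{\sf e},r_i$.

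Write $\gamma$ for $\gamma_i$, and let $\varrho(d\lambda)=(2\pi)^{-k-1}e^{-\eps^2\|\lambda\|^2/2}d\lambda$. By Fourier inversion,
\[
\bar L=\int c\,\chi\,e^{a^\sT f}\,\varrho(d\lambda),
\]
where
\[
c=\exp\Big(-\ii\<\lambda,v+\ob\gamma\>-\frac{n\|\gamma\|^2}{2m\eps^2}\Big),\qquad \chi=e^{\ii\<M\lambda,a\>},\qquad f=\ii({\sf E}-M)\lambda+\frac{H\gamma}\eps .
\]
For deterministic $\lambda,\gamma$, the vector $f$ is a centered, uniformly Lipschitz function of a Gaussian vector, by Lemma~\ref{lem:ideal}. By \eqref{eq:bd}, its parameter in Lemma~\ref{lem:clt} is
\[
\sigma^2=-\lambda^\sT\Sigma\lambda+2\ii\lambda^\sT\ob\gamma+\frac{n\,\gamma^\sT\gamma}{m\eps^2},\qquad\text{so that}\qquad c\,e^{\sigma^2/2}=e^{-\ii\<\lambda,v\>-\lambda^\sT\Sigma\lambda/2}.
\]
Lemma~\ref{lem:clt} approximates $\E_a[\chi e^{a^\sT f}]$ by $e^{\sigma^2/2}\E\chi$, and $\E_a[x\chi e^{a^\sT f}]$ by $e^{\sigma^2/2}(\E[x\chi]+\E[\chi]f/\sqrt m)$. Integrating these against $c\,\varrho(d\lambda)$ gives exactly the stated expressions.

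It remains to bound the errors when $\gamma=\gamma_i$ is random. For fixed $\lambda$, the two errors in Lemma~\ref{lem:clt} are entire functions of $\gamma\in\mathbb C^{t+1}$, and do not involve $v$. By Cauchy's formula, their suprema over $[-K,K]^{t+1}$ are at most $2^{t+1}$ times the averages of their norms over the torus $|\gamma_s|=2K$. These averages tend to $0$ in $L^1$ by Lemma~\ref{lem:clt}. Also, the suprema over real $\gamma$ have expectation at most $C(1+\|\lambda\|)$, by \eqref{eq:dual}. Since $|c|\le1$, dominated convergence in $\lambda$ finishes the proof.
\end{proof}

\subsubsection{Proof of Lemma \ref{lem:fwd}}

The hypothesis of Lemma~\ref{lem:cavity} holds for $k=t$ and $k=t+1$. By \eqref{eq:post}, the conditional density of $v_i^{t+1}$ given $\cF_i$ is
\[
\rho_i(y)=\frac{\E_aL_i^{t+1}(a;(v_i,y))}{\E_aL_i^t(a;v_i)} .
\]
Given the ideal observed history through $Q^t$, the coordinates of $V^{t+1}$ are independent with densities $k_i(y\mid V_i)$, where $k_i(y\mid v)=\pi_i^{t+1}(v,y)/\pi_i^t(v)$. These laws are tight for $v$ in a compact set, because $\int_{|y|>R}\pi_i^{t+1}(v,y)\,dy\le C\,\PP(|V_i^{t+1}|>R)$.

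Couple the two observed histories through $q^t$ so that their distance tends to $0$. We take the ideal one conditionally independent of $(A,w,h)$ given $\cF$. For a uniformly random index $i$, $V_i$ is tight and $v_i-V_i\to0$ in probability. Lemma~\ref{lem:cavity} and the bounds on $\pi_i^k$ then give $\sup_y|\rho_i(y)-k_i(y\mid V_i)|\to0$ in probability. By tightness,
\begin{equation}\label{eq:tv}
\frac1m\sum_i\E\,d_{\rm TV}\big(\rho_i,k_i(\cdot\mid V_i)\big)\to0 .
\end{equation}

The law $\rho_i$ does not change if we also condition on the ideal history and on $(w_j^{t+1})_{j\ne i}$. This larger $\sigma$-algebra determines $v_j^{t+1}$ for all $j\ne i$. By convexity, \eqref{eq:tv} therefore remains true when $\rho_i$ is replaced by the law of $v_i^{t+1}$ given the two histories and $(v_j^{t+1})_{j<i}$. Construct $V_1^{t+1},\dots,V_m^{t+1}$ in turn, each time by a maximal coupling of this law with $k_i(\cdot\mid V_i)$. The resulting vector has the correct conditional law, and
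\begin{equation}\label{eq:ham}
\frac1m\sum_i\PP(v_i^{t+1}\ne V_i^{t+1})\to0 .
\end{equation}

To pass to the Euclidean distance, we bound the coordinates. Let $A_{(i)}$ be $A$ with row $i$ set to zero. Let $e^s_{(i)},g^s_{(i)}$ be the iterates for $A_{(i)}$, with the same noise and side information. Along that trajectory,
\[
\|(A-A_{(i)})e_{(i)}^s\|=|\<a_i,e_{(i)}^s\>|,\qquad \|(A-A_{(i)})^\sT g_{(i)}^s\|\le KC_0 .
\]
Lemma~\ref{lem:stab} bounds $\|e^{t+1}-e_{(i)}^{t+1}\|$ in terms of these quantities. Since $\|a_i\|\le C_0$, we get
\[
|v_i^{t+1}|\le C(1+\|A\|_\op)^C\,S_i,\qquad S_i=1+|w_i^{t+1}|+\sum_{s\le t+1}|\<a_i,e_{(i)}^s\>| .
\]
The vector $e_{(i)}^s$ is independent of $a_i$, and $\|e_{(i)}^s\|/\sqrt m$ has bounded moments. By \ref{B2}, the $S_i^2$ are uniformly integrable, and so are the $(V_i^{t+1})^2$. With \eqref{eq:ham}, this gives $\|v^{t+1}-V^{t+1}\|^2/m\to0$ in probability, and hence in $L^1$. \qed

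\subsubsection{Proof of Lemma \ref{lem:bwd}}

The hypothesis of Lemma~\ref{lem:cavity} holds for $k=t$, because $e^{\le t}$ depends only on $(q^{<t},\omega)$. Write $\pi_i=\pi_i^t$ and $\bar w_i=(\bar w_i^s)_{s\le t}$, and let $\bar x_i/\sqrt m$ be the rows of $\bar A$. Define
\[
\alpha_i(v)=\frac{\E[x\tilde\varphi(v-M^\sT a)]}{\pi_i(v)}=\E[\bar x_i\mid V_i=v],\qquad
\beta_i(v)=-\frac{\nabla\pi_i(v)}{\pi_i(v)}=\frac1\eps\E[\bar w_i\mid V_i=v].
\]
By \eqref{eq:dual}, these functions and their first derivatives are bounded in norm on compact sets, uniformly in $n$ and $i$. Fix $R$ and a smooth $\kappa:\R^{t+1}\to[0,1]$ of compact support, equal to $1$ on the ball of radius $R$. Below, $O(1/R)$ hides a constant independent of $R$, and $o(1)$ refers to $n\to\infty$ with $R$ fixed.

\paragraph{Step 1: the posterior mean.}
Consider the $\cF_i$-measurable vector
\[
X_i=\alpha_i(v_i)+\frac1{\sqrt m}\Big(({\sf e}-M)\beta_i(v_i)+\frac{r_i\gamma_i}\eps\Big).
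\]
The variable $\kappa(v_i)\|X_i\|$ is bounded in $L^2$. By \eqref{eq:post} and Lemma~\ref{lem:cavity}, there is a sequence $\eta_n\to0$ such that the events
\[
\Omega_i=\big\{\kappa(v_i)\|\E[x_i\mid\cF_i]-X_i\|\le\eta_n\big\}\in\cF_i
\]
have probability at least $1-\eta_n$. Let $\theta$ be any $\cF$-measurable unit vector, and let $s\le t$. Split each term of
\[
\frac1{\sqrt m}\E\<\theta,A^\sT g^s\>=\frac1m\sum_i\E\big[g_i^s\<\theta,x_i\>\big]
\]
according to the weights $\kappa(v_i)\mathbf 1_{\Omega_i}$ and $1-\kappa(v_i)\mathbf 1_{\Omega_i}$. We have $m^{-1}\sum_i\<\theta,x_i\>^2\le\|A\|_\op^2$ and $m^{-1}\sum_i\PP(\|v_i\|>R)\le C/R^2$. By Cauchy--Schwarz, the second part is $O(1/R)+o(1)$. In the first part, we condition on $\cF_i$ to replace $x_i$ by $X_i$. We then drop $\mathbf 1_{\Omega_i}$ and replace $r_i$ by $h$. Each operation costs $o(1)$. Thus, uniformly in $\theta$,
\begin{equation}\label{eq:step1}
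\frac1{\sqrt m}\E\<\theta,A^\sT g^s\>=\E\Big\<\theta,\ \bar\alpha+\frac1{\sqrt m}\Big(({\sf e}-M)\bar\beta+\frac{h\bar\gamma}\eps\Big)\Big\>+O(1/R)+o(1),
\end{equation}
where
\[
(\bar\alpha,\bar\beta,\bar\gamma)=F(g^{\le t},v^{\le t}):=\frac1m\sum_ig_i^s\,\kappa(v_i)\,\big(\alpha_i(v_i),\beta_i(v_i),\gamma_i\big).
\]

\paragraph{Step 2: the averages are deterministic.}
The function $F$ is bounded. It has $2m(t+1)$ scalar arguments, and each partial derivative has norm at most $C_R/m$. Its Jacobian therefore has \emph{Frobenius} norm at most $C_R/\sqrt m$. By hypothesis, we may replace $(g,v)$ by $(G,V)$ at a cost $o(1)$ in $L^2$. By Lemmas~\ref{lem:ideal} and~\ref{lem:rep}, we may next replace $(G,V)$ by a uniformly Lipschitz function of a Gaussian vector, at an arbitrarily small cost. The composition with $F$ still has a Jacobian of Frobenius norm $O(m^{-1/2})$. The Poincar\'e inequality, summed over the coordinates of $F$, then yields
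\[
\E\|F(g,v)-\E F(G,V)\|^2\to0 .
\]
The vector $G^s$ is a function of $(V^{\le t},\omega')$, and the triples $(\bar x_i,\bar w_i,V_i)$ are independent of each other and of $\omega'$. So in $\E F(G,V)$ we may replace $\alpha_i(V_i)$ by $\bar x_i$, and $\beta_i(V_i)$ by $\bar w_i/\eps$. Removing $\kappa$ then costs $O(1/R)$, by \eqref{eq:dual} and Cauchy--Schwarz. Using \eqref{eq:bd}, we obtain
\[
\E F(G,V)=\Big(\frac{\E[\bar A^\sT G^s]}{\sqrt m},\ (\od_{s,l})_{l\le t},\ (\Tau_{s,l})_{l\le t}\Big)+O(1/R).
\]
Insert this in \eqref{eq:step1}, let $n\to\infty$ and then $R\to\infty$, and recall \eqref{eq:noisy} and \eqref{eq:uv}. With $\Gamma=(\Tau_{s,l})_{s,l\le t}+\eps^2I$, we get
\[
\sup_\theta\frac1{\sqrt m}\E\Big\<\theta,\ u^s-\frac1\eps\sum_{l\le t}\Gamma_{s,l}h^l\Big\>\to0 .
\]
The supremum is over $\cF$-measurable unit vectors. Hence $m^{-1/2}\|u^s-\eps^{-1}\sum_l\Gamma_{s,l}\E[h^l\mid\cF]\|\to0$ in $L^1$, and so in $L^2$. Since $\Lambda=\Gamma^{-1}$ is bounded,
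\begin{equation}\label{eq:score}
\Big\|\frac1\eps\E[h^t\mid\cF]-\sum_{s\le t}\Lambda_{t,s}u^s\Big\|_L\to0 .
\end{equation}

\paragraph{Step 3: from the score to a coupling.}
Let $\cF^-$ be generated by the observed history through $p^t$. Given $\cF^-$, the vector $u^t$ is the sum of $\eps h^t$ and an independent vector. Its conditional law $\nu$ thus has a smooth positive density, whose logarithmic gradient at $u^t$ is $-\E[h^t\mid\cF]/\eps$. This is Tweedie's formula.

The conditional law $\nu_0$ of $U^t$ given $U^{<t}=u^{<t}$ is Gaussian. Its covariance is $\Lambda_{t,t}^{-1}I_n\preceq(K^2+\eps^2)I_n$, and its logarithmic gradient at $u^t$ is $-\sum_{s\le t}\Lambda_{t,s}u^s$. So \eqref{eq:score} says that the relative Fisher information satisfies $\E\,I(\nu\,\|\,\nu_0)=o(m)$. By \eqref{eq:lsi}, $\E\,W_2(\nu,\nu_0)^2=o(m)$. There is therefore a standard Gaussian vector $\zeta$, independent of $\cF^-$, such that
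\[
\Big\|u^t+\sum_{s<t}\frac{\Lambda_{t,s}}{\Lambda_{t,t}}u^s-\Lambda_{t,t}^{-1/2}\zeta\Big\|_L\to0 .
\]
The ideal trajectory satisfies the same relation exactly, with $\zeta$ independent of its observed history through $P^t$. The coefficients are bounded, so the coupling of the histories extends to $u^t$. \qed

\section{Proof of Proposition \ref{prop:nec} and Corollary \ref{coro:gauss}}

\begin{proof}[Proof of Proposition~\ref{prop:nec}]
Take any sequence $B$ with $\|B\|_\op\le1$. Let $e_0=0$, $g_0=\omega'\in\R^m$, $e_1(u^0)=Bu^0$ and $g_1=0$. Then $\ob_{1,0}=\Tr B/m$ and $v^1=(ABA^\sT-\ob_{1,0}I)\omega'$. State evolution predicts $\|v^1\|^2/m\approxP\|B\|^2/m$, with the Frobenius norm on the right. On the other hand, conditioning on $A$ gives
\[
\frac{\|v^1\|^2}m\approxP\frac1m\sum_i\Big(\<a_i,Ba_i\>-\frac{\Tr B}m\Big)^2+\frac1{m^2}\sum_{i\ne j}\frac{\<x_i,Bx_j\>^2}m .
\]
By \ref{B2} and independence, the variables $\<x_i,Bx_j\>^2/m$ are uniformly integrable. Their mean is $\|B\|^2/m$. Truncation and a variance bound show that the last term is $\approxP\|B\|^2/m$. So the first sum tends to $0$ in probability. Its terms are i.i.d.\ and nonnegative, hence $\<a_1,Ba_1\>-\Tr B/m\to0$ in probability. The convergence holds in $L^1$ because $\|a_1\|^2$ is uniformly integrable.
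\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:gauss}]
Let $M$ have columns $\mu^{\le t_*}$. Put $y=M^\sT x/\sqrt m$ and $y'=M^\sT x'/\sqrt m$, where $x'$ is standard Gaussian. Condition \eqref{eq:normal} says that $\|\E[xe^{\ii\<\lambda,y\>}]-\E[x'e^{\ii\<\lambda,y'\>}]\|\to0$. Integrating along rays, we see that the difference of the characteristic functions of $y$ and $y'$ tends to $0$. By uniform integrability, we can couple $x$ and $x'$ so that $\E\|y-y'\|^2\to0$.

We claim that
\begin{equation}\label{eq:lip}
\sup_\psi\|\E[(x-x')\psi(y')]\|\to0,
\end{equation}
where the supremum is over $1$-Lipschitz functions. Since $x$ and $x'$ are centered, we may assume $\psi(0)=0$. By \eqref{eq:dual}, it suffices to compare $\E[\<x,\theta\>\psi(y)]$ with $\E[\<x',\theta\>\psi(y')]$ along any sequence of unit vectors $\theta$ and functions $\psi$. Pass to a subsequence along which $\psi$ converges locally uniformly, and $(\<x,\theta\>,y)$ and $(\<x',\theta\>,y')$ converge in $W_2$ to pairs $(S,\Upsilon)$ and $(S',\Upsilon')$. The signed measures $\E[S;\Upsilon\in\cdot\,]$ and $\E[S';\Upsilon'\in\cdot\,]$ have the same Fourier transform, so they are equal. This proves \eqref{eq:lip}.

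Build $\bar A$ and a Gaussian matrix $\bar A'$ on the same space, from independent copies of $(x,x')$. Their operators satisfy $(\cA-\cA')E=(\bar A-\bar A')\E E$. Along the Gaussian ideal trajectory, we have $\|(\bar A-\bar A')\mu^t\|_L\to0$ and
\[
\|(\cA-\cA')^*G^t\|_L\le\frac1m\sum_i\|\E[(\bar x_i-\bar x_i')G_i^t]\|\to0 .
\]
The last step uses \eqref{eq:lip}: given everything except row $i$, $G_i^t$ is a uniformly Lipschitz function of $M^\sT\bar x_i'/\sqrt m$. By Lemma~\ref{lem:stab}, the ideal trajectories of our method for $\cA$ and for $\cA'$ differ by $o(1)$ in $\|\cdot\|_L$. In particular, the means $\E G^t$ are spread for both. Theorem~\ref{thm:fo} gives the coupling, and \eqref{eq:conv} follows as before.
\end{proof}

\section{Proof of Theorem \ref{thm:sym} (Symmetric AMP)}\label{sec:proofsym}

With independent entries we can resample one entry at a time. This gives an entropy bound for arbitrary measurable query rules.

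\begin{lem}\label{lem:kl}
Let $A$ satisfy \ref{A2} with $X$ bounded and $A_{ii}\sim\normal(0,2/n)$. Fix $t,R,\eps$, and let $\eta\le1$. For $s\le t$, observe $y^s=Am^s+\eps h^s$, where the $h^s$ are independent standard Gaussian vectors. Here $m^s$ is any measurable function of $y^{<s}$ with $\|m^s\|\le R\sqrt n$ and $\|m^s\|_\infty\le\eta\sqrt n$. Let $\PP_A$ be the law of $y^{\le t}$, and $\PP_{\rm GOE}$ its law when $A$ is replaced by a GOE matrix. Then
\[
{\rm KL}(\PP_A\,\|\,\PP_{\rm GOE})\le C\eta^2n,
\]
where $C$ depends only on $t,R,\eps$ and $\|X\|_\infty$.
\end{lem}

\begin{proof}
Fix $s\le t$. Let $Y,M,H$ have columns $y^{\le s},m^{\le s},h^{\le s}$, and denote the rows of $M,H$ by $M_i,H_i$. Put $\hat H=\E[H\mid Y]$ and
\[
D=\E[A\mid Y]-\frac{\hat HM^\sT+M\hat H^\sT}{n\eps}.
\]
For a Gaussian entry, the derivative of its posterior log-density has conditional mean zero. This says exactly that the corresponding entry of $D$ vanishes. So $D_{ii}=0$, and $D=0$ for the GOE.

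Let $i<j$ and $X_{ij}=\sqrt nA_{ij}$. Given $Y$ and all other entries, the law of $X_{ij}$ is the law of $X$ tilted by $\exp(\alpha X-\beta X^2/2)$, where
\[
\beta=\frac{\|M_i\|^2+\|M_j\|^2}{n\eps^2},\qquad \alpha=\alpha_0+\beta X_{ij},\qquad \alpha_0=\frac{\<H_i,M_j\>+\<H_j,M_i\>}{\eps\sqrt n}.
\]
Since $X$ is bounded, the mean of the tilted law has bounded derivatives in $(\alpha,\beta)$. It therefore equals $\alpha+O(\alpha^2+\beta)=\alpha_0+O(\alpha_0^2+\beta)$. With $c_i=1+\E[\|H_i\|^2\mid Y]$, we get
\[
|D_{ij}|\le Cn^{-3/2}\big(c_i\|M_j\|^2+c_j\|M_i\|^2\big).
\]
Since $\sum_i\E c_i^2\le Cn$ and $\sum_j\|M_j\|^4\le C\eta^2n^2$, this gives $\E\|D\|^2\le C\eta^2$.

Take the conditional expectation of $Y=AM+\eps H$. We obtain
\[
Y=\eps\,\mathcal L\hat H+DM,\qquad\text{where}\quad\mathcal LN=N+\frac{(NM^\sT+MN^\sT)M}{n\eps^2}.
\]
We have $\<N,\mathcal LN\>=\|N\|^2+\|NM^\sT+MN^\sT\|^2/(2n\eps^2)$, so $\|\mathcal L^{-1}\|_\op\le1$. For the GOE, the posterior mean of $H$ at the same $Y$ is $\hat H_{\rm GOE}=\mathcal L^{-1}Y/\eps$. Hence $\E\|\hat H-\hat H_{\rm GOE}\|^2\le C\eta^2n$.

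By Tweedie's formula, the last columns of $-\hat H/\eps$ and $-\hat H_{\rm GOE}/\eps$ are the scores of the two conditional laws of $y^s$ given $y^{<s}$. For the GOE, this law is Gaussian with covariance at most $(2R^2+\eps^2)I_n$. By \eqref{eq:lsi}, the expected conditional relative entropy is at most $C\eta^2n$. Summing over $s$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
\emph{Sufficiency.} By the Bai--Yin theorem, the iterates lie in a ball of radius $C\sqrt n$ with probability tending to one. So do the $Z^s$, with exponentially high probability. Composing $\phi_n$ with the projection on this ball, we may assume that it is $n^{-1/2}$-Lipschitz. Now truncate, center and rescale $X$, and replace the diagonal by a Gaussian one. By the Bai--Yin theorem again, this changes $A$ by an arbitrarily small amount in operator norm. By Lemma~\ref{lem:stab}, we may thus assume that $A$ is as in Lemma~\ref{lem:kl}.

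Gaussian concentration gives $\|f_s(Z^s)-\E f_s(Z^s)\|_\infty=O_{\rm P}(\sqrt{\log n})$. By \eqref{eq:deloc}, there are $R$ and $\eta_n\to0$ such that, with probability tending to one, all the $f_s(Z^s)$ with $s\le t$ belong to
\[
\mathcal C=\{z:\ \|z\|\le R\sqrt n,\ \|z\|_\infty\le\eta_n\sqrt n\}.
\]
Let $\Pi$ be the projection on this convex set. The \emph{projected} iteration is \eqref{eq:sym} with $\Pi\circ f_s$ in place of $f_s$, and the same $\ob_s$. Let $x_\eps$ be its trajectory when $\eps h^s$ is added to each product.

First consider the GOE. By \eqref{eq:symse}, $\dist(f_s(x^s),\mathcal C)=o_{\rm P}(\sqrt n)$. Lemma~\ref{lem:stab} then gives $|\phi_n(x_\eps)-\E\phi_n(Z)|\le C\eps+o_{\rm P}(1)$. On the event $\|A\|_\op\le3$, the variable $\phi_n(x_\eps)$ is a $Cn^{-1/2}$-Lipschitz function of the underlying standard Gaussian variables. This event has probability at least $1-2e^{-cn}$. Gaussian concentration, applied to a Lipschitz extension, shows that for large $n$
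\[
\PP_{\rm GOE}\big(|\phi_n(x_\eps)-\E\phi_n(Z)|>(C+1)\eps\big)\le e^{-c(\eps)n}.
\]
Every event $\Omega$ satisfies $\PP_A(\Omega)\log(1/\PP_{\rm GOE}(\Omega))\le{\rm KL}(\PP_A\,\|\,\PP_{\rm GOE})+\log2$. The right side is $o(n)$ by Lemma~\ref{lem:kl}, so the displayed event has vanishing probability under $\PP_A$.

Letting $\eps\to0$, we obtain \eqref{eq:symse} for the projected iteration driven by $A$. In particular, $\dist(f_s(\cdot),\mathcal C)=o_{\rm P}(\sqrt n)$ along that iteration. Lemma~\ref{lem:stab} removes the projection.

\emph{Necessity.} Assume \eqref{eq:symse}, and put $\mu^r=\E f_r(Z^r)$. Suppose that \eqref{eq:deloc} fails, and let $s$ be the first index at which it does. Along a subsequence, there are indices $j=j(n)$ with $\mu_j^s/\sqrt n\to c\ne0$. Apply \eqref{eq:symse} to single coordinates divided by $\sqrt n$. For $r\le s$, this gives $x_j^{r+1}=o_{\rm P}(\sqrt n)$ and $m_j^r=\mu_j^r+o_{\rm P}(\sqrt n)$. Hence
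\[
(Am^r)_j=x_j^{r+1}+\ob_rm_j^{r-1}=o_{\rm P}(\sqrt n),\qquad r\le s.
\]
Let $\tilde A$ be $A$ with row and column $j$ set to zero, and let $\tilde x^r$ be the corresponding iterates. Define $z\in\R^n$ by $z_i=\sqrt nA_{ij}$ for $i\ne j$, and $z_j=0$. Up to errors of norm $o_{\rm P}(\sqrt n)$, the vector $(A-\tilde A)m^r$ equals $0$ for $r<s$ and $cz$ for $r=s$. By Lemma~\ref{lem:stab} for the first $s$ steps,
\[
\|x^{s+1}-\tilde x^{s+1}-cz\|=o_{\rm P}(\sqrt n).
\]
The vector $z$ is independent of $\tilde x^{s+1}$. Let $\nu_n$ be the empirical distribution of the coordinates of $\tilde x^{s+1}$; its second moment is bounded with probability tending to one. By \eqref{eq:symse} and the conditional law of large numbers, $\nu_n*{\rm Law}(cX)$ converges weakly to $\normal(0,\Kap_{s+1,s+1})$, in probability. By tightness, some probability measure $\nu$ satisfies $\nu*{\rm Law}(cX)=\normal(0,\Kap_{s+1,s+1})$. By Cram\'er's theorem $X$ is Gaussian, a contradiction.
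\end{proof}

\section{Application to general compressed sensing}\label{sec:cs}

We return to \eqref{eq:cs}, with $\theta_0$ and $w$ deterministic. For $Z\sim\normal(0,I_n)$, define
\[
\tau_0^2=\frac{\|w\|^2+\|\theta_0\|^2}m,\qquad
\tau_{t+1}^2=\frac{\|w\|^2+\E\|\eta_t(\theta_0+\tau_tZ)-\theta_0\|^2}m .
\]
Let $\ob_{t+1}=\E[\dv\eta_t(\theta_0+\tau_tZ)]/m$, or $\ob_{t+1}=0$ if $\tau_t=0$.

\begin{thm}\label{thm:cs}
Let the $x_i$ be centered and isotropic, and assume \ref{B1} and \ref{B2}. Let $w$ be spread, let the $\eta_t$ be uniformly Lipschitz, and let $\|\theta_0\|$ and $\|\eta_t(0)\|$ be $O(\sqrt n)$. Then, for each $t$ and all uniformly pseudo-Lipschitz $\phi_n$ of any order,
\[
\phi_n\big(\hat\theta^t+A^\sT r^t,\theta_0\big)\approxP\E\,\phi_n(\theta_0+\tau_tZ,\theta_0).
\]
In particular, $\|\hat\theta^t-\theta_0\|^2/m\approxP\tau_t^2-\|w\|^2/m$.
\end{thm}

\begin{proof}
We use the change of variables of \cite[Section 7]{BMN20}, up to signs. Let $e_0=\theta_0$, $e_t=\theta_0-\eta_{t-1}(\theta_0+u^{t-1})$ and $g_t=v^t+w$. Take $\ob_{t,t-1}=-\ob_t$ and $\od_{t,t}=1$, and let all other coefficients vanish. Then \eqref{eq:amp1}, \eqref{eq:amp2} is the iteration \eqref{eq:cs}, with $g^t=r^t$ and $u^t=\hat\theta^t+A^\sT r^t-\theta_0$.

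In state evolution, $G^t=\bar A\mu^t+Y^t+w$. Since $\E\bar A=0$, we have $\E G^t=w$, which gives \ref{B4}. Since also $\E\bar A^\sT\bar A=I_n$,
\[
\xi^t=\E[\bar A^\sT G^t]-\mu^t=0,\qquad
\Tau_{t,t}=\frac{\|\mu^t\|^2+\|w\|^2}m+\Sigma_{t,t}=\frac{\E\|E^t\|^2+\|w\|^2}m .
\]
By induction, $\Tau_{t,t}=\tau_t^2$ and the chosen coefficients solve \eqref{eq:ons}. Theorem~\ref{thm:main} couples $u^t$ with $\tau_tZ$ up to $o_{\rm P}(\sqrt n)$. Gaussian concentration completes the proof.
\end{proof}

\begin{remark}
The same proof shows that $r^t$ behaves like $w+\bar A\mu^t+Y^t$, where $\mu^t=\theta_0-\E\eta_{t-1}(\theta_0+\tau_{t-1}Z)$ for $t\ge1$. So the law of the sensing matrix enters the residual only through the bias of the current estimate.
\end{remark}

\appendix

\section{Examples of admissible matrices}\label{app:ex}

Let the $x_i$ be i.i.d.\ copies of a centered isotropic vector $x$, with $\sup_{\|\theta\|=1}\E|\<x,\theta\>|^p\le C$ for some $p>2$. Tikhomirov \cite{Tik18} proved that, for $N\ge2n$,
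\[
\Big\|\frac1N\sum_{i\le N}x_ix_i^\sT\Big\|_\op\le C'\Big(1+\max_{i\le N}\frac{\|x_i\|^2}N\Big)
\]
with probability at least $1-1/n$. Adding rows if necessary, we see that \ref{B2} holds as soon as $n\,\PP(\|x\|^2>Cn)\to0$.

\paragraph{Independent entries.}
Let the entries of $x$ be i.i.d., with a fixed law of mean $0$, variance $1$ and finite fourth moment. Then ${\rm Var}\<x,Bx\>\le Cn$ for $\|B\|_\op\le1$, which gives \ref{B1}. The marginals have bounded fourth moments, and the norm bound in \ref{B2} is classical \cite{BS10}. If $\|\mu\|\le C$ and $\|\mu\|_\infty\to0$, then uniformly in $j$,
\[
\E[x_je^{\ii\<x,\mu\>}]=\big(\ii\mu_j+O(\mu_j^2)\big)\big(e^{-\|\mu\|^2/2}+o(1)\big),
\]
where $x_j$ is the $j$-th entry of $x$. This gives \eqref{eq:normal}.

\paragraph{Log-concave vectors and Lipschitz generative models.}
Suppose that $x$ has Poincar\'e constant $O(\log n)$, and that its marginals have bounded fourth moments. Then ${\rm Var}\<x,Bx\>=O(n\log n)$, which gives \ref{B1}. Exponential concentration of $\|x\|$ gives \ref{B2}. By Klartag's bound on the Poincar\'e constant \cite{Kla23}, this covers every centered isotropic log-concave law. It also covers whitened uniformly Lipschitz images of a Gaussian vector whose covariance is bounded below, such as random features of any fixed depth with this property.

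\paragraph{Rank-one sensing.}
Let $x=(zz^\sT-I_d)/\sqrt2$ with $z\sim\normal(0,I_d)$. This vector is centered and isotropic in the space of symmetric matrices, which has dimension $n=d(d+1)/2$. For a self-adjoint contraction $B$ of that space, the gradient of $\<x,Bx\>$ in $z$ is $2\sqrt2\,(Bx)z$. So the variance is $O(d^3)=o(n^2)$, which gives \ref{B1}. The marginals have bounded fourth moments, and $\|x\|^2\le Cn$ with probability $1-e^{-cd}$, which gives \ref{B2}. Finally,
\[
\E[xe^{\ii\<x,\mu\>}]=\frac1{\sqrt2}\big((I-\ii\sqrt2\,\mu)^{-1}-I\big)\,\E e^{\ii\<x,\mu\>}.
\]
If $\|\mu\|\le C$ and $\|\mu\|_\op\to0$, the matrix factor is $\ii\mu+o(1)$ in Frobenius norm, and the scalar factor is $e^{-\|\mu\|^2/2}+o(1)$. This gives \eqref{eq:normal}.

\section{Some useful tools}\label{app:tools}

\begin{lem}\label{lem:stab}
Run \eqref{eq:fo} with $(A,e_t,g_t)$ and with $(A',e_t',g_t')$, using the same side information. Suppose that $\|A'\|_\op$ and the Lipschitz constants of $e_t',g_t'$ are at most $L$. Let $\Delta$ be the sum over $t$ of the norms of $(A-A')e^t$, $(A-A')^\sT g^t$, $e_t-e_t'$ and $g_t-g_t'$, all evaluated along the first trajectory. Then the two trajectories are within $(2+L)^{C(t_*)}\Delta$ of each other. The same holds for operators from $\cH_n$ to $\cH_m$, in the norm $\|\cdot\|_L$, and for the iteration \eqref{eq:sym} with bounded coefficients.
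\end{lem}

\begin{proof}
Write $Ae-A'e'=(A-A')e+A'(e-e')$. Split $e_t(q)-e_t'(q')$ in the same way, do likewise for $g_t$, and use induction on $t$.
\end{proof}

\begin{lem}\label{lem:rep}
Let $A$ have independent rows and satisfy \ref{B2}. Let $M\in\R^{n\times k}$ be deterministic, with $k$ fixed and $\|M\|=O(\sqrt n)$. For every $\eta>0$, the matrix $AM$ can be coupled with a uniformly Lipschitz function $\Phi(\zeta)$ of a standard Gaussian vector so that $\|AM-\Phi(\zeta)\|_L\le\eta$.
\end{lem}

\begin{proof}
By \ref{B2}, the laws of $M^\sT a_i$ form a relatively compact set for $W_2$ on $\R^k$. Every law with finite variance is the image of $\normal(0,I_k)$ under a square integrable map, and Lipschitz maps are dense among these. So our set has a finite $\eta$-net made of Lipschitz images of $\normal(0,I_k)$. Couple each row independently with a closest element of the net.
\end{proof}

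Besides Gaussian concentration and the Gaussian Poincar\'e inequality, we used the following classical results.
\begin{itemize}
\item \emph{Logarithmic Sobolev and transport inequalities} \cite{Gro75,Tal96}. Let $\nu_0$ be a non-degenerate Gaussian law with covariance at most $\sigma^2I$, and let $I(\nu\,\|\,\nu_0)=\int\|\nabla\log(d\nu/d\nu_0)\|^2d\nu$. Then, with $W_2$ the quadratic Wasserstein distance,
\begin{equation}\label{eq:lsi}
W_2(\nu,\nu_0)^2\le2\sigma^2\,{\rm KL}(\nu\,\|\,\nu_0)\le\sigma^4\,I(\nu\,\|\,\nu_0).
\end{equation}
\item \emph{Hoffmann-J\o rgensen inequality} \cite[Proposition 6.8]{LT91}. Let $S_k$ be the partial sums of independent vectors of norm at most $C_0$ in a normed space. If $\PP(\max_k\|S_k\|>C_0)\le(2\cdot4^p)^{-1}$, then $\E\max_k\|S_k\|^p\le4^{p+1}C_0^p$. We apply this in operator norm, with $S_k$ the matrix that keeps only the first $k$ rows of $A$.
\item \emph{Bai--Yin theorem} \cite{BS10}. Let a symmetric $n\times n$ matrix have i.i.d.\ entries above the diagonal, with mean $0$, variance $\sigma^2$ and finite fourth moment, and independent i.i.d.\ diagonal entries of finite variance. Then its operator norm is $(2\sigma+o_{\rm P}(1))\sqrt n$.
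\item \emph{Cram\'er's theorem} \cite{Cra36}. If a sum of two independent real random variables is Gaussian, then each of them is Gaussian or constant.
\end{itemize}

\end{document}
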